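\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\HSpin}{\operatorname{HSpin}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Zt}{\mathbb{Z}_{(2)}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\ti}{\tilde{\iota}}

\title{Indexes of Generic Flag Varieties of Half-Spin Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The torsion index of a split group is the index of its generic variety of Borel subgroups. Baek and Devyatov showed that, apart from two families of $n$, the torsion index of $\HSpin(2n)$ is at most twice that of $\Spin(2n)$. We extend this comparison to all parabolic subgroups for $n\ge 256$, with an explicit correction coming from the Tits algebra, and we show that the constant $2$ is then optimal. For all even $n$ outside an explicit set having $O(\log^3x)$ elements up to $x$, we give a closed formula for the index of every generic flag variety of $\HSpin(2n)$.
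\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All base fields have characteristic different from $2$. The \emph{index} $\ind(X)$ of a variety $X$ is the greatest common divisor of the degrees of its closed points. Let $G$ be a split semisimple group of type $D$, let $P$ be a proper parabolic subgroup, and let $E$ be a generic $G$-torsor. We write
\[
\ind(E/P)=2^{\iota(G,P)}.
\]
This number is a multiple of $\ind(E'/P)$ for every $G$-torsor $E'$, so it is the sharp bound for the indexes of the twisted flag varieties of this type. When $P$ is a Borel subgroup, it is the \emph{torsion index} $\tau(G)=2^{\tau_2(G)}$.

The torsion index of the spin groups is due to Totaro. For $s\ge2$, let $n_0$ be the least $n$ with $\binom n2+1\ge 2^{2s}$, and let $m_0$ be the least $m\ge0$ with $2m-\tau_2(\Spin(2m+2))>s-3$. We have $m_0\le s$, because $\tau_2(\Spin(2m+2))\le m$.

\begin{theorem}[{\cite[Theorem 0.1]{T}, in the form of \cite[Theorem 1.1]{BD}}]\label{thm:T}
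For $n\in(2^s,2^{s+1}]$,
\[
n-\tau_2(\Spin(2n))=\begin{cases}2s-1&\text{if } n\le 2^s+m_0,\\ 2s&\text{if } 2^s+m_0<n<n_0,\\ 2s+1&\text{if } n\ge n_0.\end{cases}
\]
\end{theorem}

In the last two cases this reads $\tau_2(\Spin(2n))=n-1-\lfloor\log_2(\binom n2+1)\rfloor$. Baek and Devyatov compared the half-spin groups with the spin groups.

\begin{theorem}[{\cite[Theorem 1.2]{BD}}]\label{thm:BD}
Let $n\in(2^s,2^{s+1}]$ be even. The difference $\tau_2(\HSpin(2n))-\tau_2(\Spin(2n))$ is at most $3$ if $n=2^{s+1}$ or $n=3\cdot2^{s-1}$, and at most $1$ otherwise. It is zero if
\[
n\in(2^s,2^s+m_0]\cup(9\cdot2^{s-3},5\cdot2^{s-2})\cup(5\cdot2^{s-2},n_0)\cup(3\cdot2^{s-1},2^{s+1}).
\]
\end{theorem}

They also obtain equality for most of the other $n\equiv2\pmod 4$. In this paper the Borel subgroup is replaced by an arbitrary parabolic subgroup.

Let $n$ be even, and let $q=2^{v_2(n)+1}$ be the largest power of $2$ dividing $2n$. A parabolic subgroup $P$ corresponds to a nonempty set of vertices of the Dynkin diagram, the Borel subgroup corresponding to the set of all vertices. If these vertices are $m_1<\dots<m_r\le n-2$, put $m=m_r$ and $g=\gcd(q,m_1,\dots,m_r)$. Otherwise put $m=n-1$ and $g=1$. We call $(m,g)$ the \emph{type} of $P$, and we set
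\[
\eps=\eps(m,g)=\max\{0,\ \log_2q-\lfloor\log_2(m+g)\rfloor\}.
\]
Thus $\eps=0$ as soon as $m\ge q-1$.

Let $n'=n-q+1$, and let $h_0$ be the least $h\ge0$ with $2^h\ge2n(h+1)$, so that $2^{h_0}=O(n\log n)$. We call $n$ \emph{regular} if it is not a power of $2$ and
\begin{itemize}
\item[(R1)] the interval $\big(\binom{n'}2,\binom n2\big]$ contains no integer of the form $2^a-2^b$;
\item[(R2)] the interval $\big[\binom{n'}2-n\log_2n,\ \binom n2+2^{h_0}\big]$ contains no power of $2$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $n\ge256$ be even, and let $P\subset\HSpin(2n)$ be a parabolic subgroup of type $(m,g)$, with preimage $\tilde P\subset\Spin(2n)$. Put $\iota=\iota(\HSpin(2n),P)$ and $\ti=\iota(\Spin(2n),\tilde P)$.
\begin{enumerate}
\item If $n$ is regular, then for every $P$
\begin{equation}\label{eq:main}
\iota=\ti+\eps=n-1-\Big\lfloor\log_2\Big(\binom n2+2^{\,n-1-m}\Big)\Big\rfloor+\eps .
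\end{equation}
All but $O(\log^3x)$ of the even integers $n\le x$ are regular. Without regularity, \eqref{eq:main} holds if $n$ is not a power of $2$ and $m\le n-2\log_2n$, and also if $n=2^s$ and $m+g\le n-6s-2$.
\item We have $\iota\le\ti+\eps+3$ if $n$ is of the form $2^s$ or $3\cdot2^s$, and $\iota\le\ti+\eps+1$ otherwise. If $n$ is not a power of $2$, then $\iota\ge\ti+\eps$.
\item If $n=5\cdot2^v$ with $v$ sufficiently large and $m=n-2v-3$, then $\iota=\ti+\eps+1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Combine Corollaries \ref{cor:small}, \ref{cor:regular} and \ref{cor:compare} with Proposition \ref{prop:sharp}.
\end{proof}

For example, $n=760$ is regular. For the maximal parabolic subgroup at the vertex $m$, formula \eqref{eq:main} gives the following values.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|c|c|c|c|c|c|}
\hline
$m$&1&2&3&4&5&6&7&8&9&10&11&12&13&14--740&741&$\ge742$\\ \hline
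$\iota$&4&4&5&5&7&7&8&8&10&11&12&12&14&$m$&740&741\\ \hline
\end{tabular}
\end{center}
The last entry is $\tau_2(\HSpin(1520))$, for which \cite{BD} leaves two possibilities. The same ambiguity occurs in \cite{BD} for a positive proportion of the even integers, and part (1) removes it for every regular $n\ge256$.

By part (3), the constant $1$ in part (2) is optimal, and the equality $\iota=\ti+\eps$ fails for infinitely many $n$. For a non-regular $n$, we do not determine $\iota$ in general outside the ranges of $m$ listed in part (1).

For spin groups, the numbers $\ti$ were studied by Devyatov, Karpenko and Merkurjev \cite{DKM,KM2,K1,K2}. They are known for most $m$, and always up to an error of $1$. The first undecided one is found for most dimensions in \cite{K2}, together with a method for the following ones. Our Proposition \ref{prop:spin} overlaps with these results; it gives one exact formula for all $m\le n-1-h_0$.

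For the adjoint groups, the indexes of the generic varieties of isotropic ideals were computed by Karpenko \cite{K3}. We claim no novelty for the bound $\iota\le m+\eps$, which holds for every orthogonal involution. Lower bounds, however, do not pass from the adjoint group to the half-spin group. We obtain them from a $2$-adic description of the Weyl group invariants of the half-spin lattice (Proposition \ref{prop:inv}). Theorem \ref{thm:BD} is used only for the upper bounds in part (2).

\section{Preliminaries}

Subsection \ref{ss:inv} contains elementary inequalities between the indexes. Subsections \ref{ss:chow} and \ref{ss:weyl} set up the computation of degrees, and Subsection \ref{ss:res} proves a divisibility property of residues. We write $S_2(j)$ for the sum of the binary digits of $j$, and we put
\[
N=\binom n2,\qquad l=n-m,\qquad h=n-1-m.
\]
The integer $n$ is even whenever $\HSpin(2n)$ or $q$ appears, and is arbitrary otherwise.

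\subsection{Isotropy of involutions}\label{ss:inv}

A torsor $E$ under $\HSpin(2n)$ determines a central simple algebra $A$ of degree $2n$ with an orthogonal involution of trivial discriminant, such that one component of the Clifford algebra is split (see \cite{KMRT}). We have $\ind A\mid q$. If $A$ is split, the involution is adjoint to a quadratic form with trivial discriminant and Clifford invariant. Such forms are exactly the ones coming from spin torsors.

If $P$ has type $(m,g)$ with $m\le n-2$, then $E/P$ has a rational point if and only if $\ind A\mid g$ and $A$ has an isotropic right ideal of reduced dimension $m$. For $(m,g)=(n-1,1)$ the same holds when $P$ is a Borel subgroup. We write $\iota(m,g)$ and $\ti(n,m)$ for the corresponding exponents of $\HSpin(2n)$ and $\Spin(2n)$. Every $P$ of type $(n-1,1)$ satisfies
\[
\ti(n,n-1)=\iota(\Spin(2n),\tilde P)\le\iota(\HSpin(2n),P)\le\iota(n-1,1).
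\]
Hence it suffices to prove Theorem \ref{thm:main} for the numbers $\iota(m,g)$.

We say that a property is achieved \emph{at cost $c$} if it holds over a finite extension whose degree has $2$-adic valuation at most $c$. Costs add in towers. A smooth projective variety with Euler characteristic $\chi\neq0$ acquires a point at cost $v_2(\chi)$, since the top Chern class of its tangent bundle is a zero-cycle of degree $\chi$.

\begin{lemma}\label{lem:step}
Let $g\le Q$ be powers of $2$. Suppose that $\ind A\mid Q$ and that $A$ has an isotropic ideal of reduced dimension $m_1\ge0$. Let $m_1+Q-g\le m_2\le n$ and $g\mid m_2-m_1$. Then, at cost $m_2-m_1$, the index of $A$ divides $g$ and $A$ has an isotropic ideal of reduced dimension $m_2$.
\end{lemma}
\begin{proof}
Suppose that $\ind A\mid 2d$, where $d$ is a power of $2$ and $m_1+d\le n$. The involution is adjoint to a hermitian form. Split off the hyperbolic part given by the isotropic ideal and diagonalize the rest. The rest has an orthogonal summand whose adjoint algebra has degree $2d$. The variety of isotropic ideals of reduced dimension $d$ in that algebra has Euler characteristic $2^d$. So, at cost $d$, the dimension $m_1$ grows by $d$ and the index comes to divide $d$. Apply this with $d=Q/2,Q/4,\dots,g$, and then with $d=g$ as many more times as needed.
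\end{proof}

\begin{lemma}\label{lem:ineq}
The number $\ti(n,m)$ is at most $m$ and is nondecreasing in $m$. Moreover:
\begin{enumerate}
\item $\ti(n,m)\le1+\ti(n-1,m-1)$ if $m\ge2$;
\item $\ti(n,m)\le\iota(m,g)\le m+\eps(m,g)$;
\item $\iota(M,1)\le\iota(m,g)+M-m$ if $m+g-1\le M\le n-1$;
\item $\iota(m,g)\le q-1+\ti(n',m-q+1)$ if $m\ge q$.
\end{enumerate}
\end{lemma}
\begin{proof}
A quadratic form splits off a hyperbolic plane at cost $1$, and removing the plane does not change its discriminant or Clifford invariant. This gives $\ti(n,m)\le m$ and (1). Monotonicity is clear.

The first inequality in (2) holds because a spin torsor induces a half-spin torsor. For the second, let $Q=q/2^\eps$, so that $g\le Q\le m+g$. The variety of right ideals of reduced dimension $Q$ has Euler characteristic $\binom{2n}Q$, of valuation $\eps$. Thus $\ind A\mid Q$ at cost $\eps$, and Lemma \ref{lem:step} applies with $m_1=0$.

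Part (3) is a case of Lemma \ref{lem:step}. By the same lemma, at cost $q-1$ the algebra splits and the quadratic form contains $q-1$ hyperbolic planes. Their complement comes from a $\Spin(2n')$-torsor, which proves (4).
\end{proof}

\subsection{The Chow ring of the full flag variety}\label{ss:chow}

Let $\hat R=\CH(\Spin(2n)/B)\otimes\Zt$, where $B$ is a Borel subgroup. This ring is torsion-free. Let $x_1,\dots,x_n$ and $y=\frac12\sum x_i$ be the first Chern classes of the standard weights, and let $C\subset\hat R$ be the $\Zt$-subalgebra generated by the $x_i$. Homogeneous symmetric polynomials of positive degree in the $x_i^2$ vanish in $\hat R$, and hence $x_i^{2n}=0$. Also $y^{N+1}=0$, since $y$ comes from a maximal orthogonal Grassmannian, which has dimension $N$.

The series $1+\tanh x=2/(1+e^{-2x})$ has coefficients in $\Zt$, and $\prod\cosh x_i=1$ in $\hat R\otimes\mathbb Q$. So the elements $\gamma_j=(2y)^j/j!$ satisfy
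\begin{equation}\label{eq:gamma}
\sum_j\gamma_j=\prod_{i=1}^n(1+\tanh x_i),\qquad\text{whence}\quad\gamma_j\in C\ \text{ and }\ 2^{S_2(j)}y^j\in C.
\end{equation}
This divisibility is due to Totaro \cite[\S4]{T}.

Let $\delta=(n-1,\dots,1,0)$. The degree map is alternating under the Weyl group, and $\deg x^{2\delta}=\pm2^{n-1}$. Monomials that are not permutations of $x^{2\delta}$ are sent to $0$. Let $\Res$ denote the coefficient of the inverse of the product of the variables in a Laurent polynomial, and let $\Delta_m=\prod_{i<j\le m}(x_i^2-x_j^2)$. For a suitable sign, the map $\phi=\pm2^{1-n}\deg$, extended by zero outside the top degree, is given on polynomials in the $x_i$ by
\begin{equation}\label{eq:phi}
\phi(f)=\Res\big(f\,\Delta_n\,(x_1\cdots x_n)^{1-2n}\big).
\end{equation}
In particular $\phi(C)\subset\Zt$.

For $1\le m\le n-2$, let $X_m$ be the split variety of isotropic $m$-planes, and let $Y_m$ be that of isotropic flags of dimensions $1,\dots,m$. We have $\dim X_m=N+ml-\binom l2$ and $\dim Y_m\le2N$. Put
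\[
\pi=\prod_{i>m}x_i^{2(n-i)},\qquad\phi_m(f)=\phi(f\pi).
\]
The class $\pi$ has degree $\pm2^{l-1}$ on the fibers over $Y_m$. Hence a class $f$ on $Y_m$ has degree $\pm2^m\phi_m(f)$, and a class $f$ on $X_m$ has degree $\pm2^m\phi_m(fx_1^{m-1}\cdots x_{m-1})$. If $f$ is a polynomial in $x_1,\dots,x_m$, then
\begin{equation}\label{eq:phim}
\phi_m(f)=\pm\Res\big(f\,\Delta_m\,(x_1\cdots x_m)^{1-2n}\big).
\end{equation}

\subsection{Weyl group invariants}\label{ss:weyl}

For a generic $G$-torsor $E$, the index of $E/P$ is the gcd of the degrees of the zero-cycles in the image of $\CH(BP)\to\CH(G/P)$; see \cite[\S6]{KM1}. The composition with the injection $\CH(G/P)\to\CH(G/B)$ factors through $S(T^*)^{W_P}$, where $T$ is a split maximal torus and $W_P$ is the Weyl group of $P$.

For $G/P=Y_m$, the group $W=W_P$ acts by permutations and even sign changes of $x_{m+1},\dots,x_n$. We treat $y$ as an independent variable and let $W$ act on the polynomial ring
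\[
\tilde S=\Zt[x_1,\dots,x_n,y].
\]
The sign change on a set $I\subset(m,n]$ of even size sends $y$ to $y_I=y-x_I$, where $x_I=\sum_{i\in I}x_i$. There are $2^h$ such sets $I$. We use the same symbol for an element of $\tilde S$ and for its image in $\hat R$.

Put $t=x_1$ and $z_i=x_i-t$, and consider the $W$-stable subring
\[
S=\Zt[2t,z_2,\dots,z_n,y]\subset\tilde S.
\]
The character lattice of $\Spin(2n)$ has the basis $x_2,\dots,x_n,y$, so its symmetric algebra embeds $W$-equivariantly in $\tilde S$. The lattice of $\HSpin(2n)$ has the basis $2t,z_3,\dots,z_n,y$, so for $m\ge2$ its symmetric algebra embeds $W$-equivariantly in $S$. Thus classes from $\CH(BP)$ are represented by elements of $\tilde S^W$ and $S^W$, respectively.

The invariant $\zeta=\prod_Iy_I\in S^W$ is the top Chern class of a half-spin representation of the Levi subgroup. It is monic in $y$, so every $f\in\tilde S^W$ has a unique expansion
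\begin{equation}\label{eq:expand}
f=\sum_a\zeta^aF_a,\qquad F_a\in\tilde S^W,\quad\deg_yF_a<2^h.
\end{equation}
If $f\in S$, then all $F_a\in S$.

Let $\mathcal D\subset\tilde S$ be the subring of polynomials in which the coefficient of $y^j$ is divisible by $2^{S_2(j)}$ for every $j$. By \eqref{eq:gamma}, it maps into $C$. Write $\partial_y^{(j)}=\frac1{j!}(\partial/\partial y)^j$. Results of the following kind appear in \cite{DKM,KM2}; we give a direct proof.

\begin{lemma}\label{lem:D}
If $f\in\tilde S^W$ and $\deg_yf<2^h$, then $\partial_y^{(j)}f\in2^{S_2(j)}\tilde S$ for all $j$, and so $f\in\mathcal D$. Moreover, $2^{S_2(a)}\zeta^a\in\mathcal D$ for all $a$.
\end{lemma}
\begin{proof}
Modulo $2$, the sign changes fix the $x_i$, so $f$ takes the same value at the $2^h$ points $y=x_I$. Hence $f$ is constant in $y$ modulo $2$, and $\frac12\partial_y^{(2^b)}f$ again satisfies the hypothesis. Up to a unit, $\partial_y^{(j)}$ is a product of $S_2(j)$ operators $\partial_y^{(2^b)}$. This proves the first assertion.

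Applying it to the invariants $\partial_y^{(2^b)}\zeta$ gives $2\zeta\in\mathcal D$. If $F\in\tilde S$ and $2F\in\mathcal D$, then $2F^2\in\mathcal D$: the cross terms are products of two terms of $2F$, and for the square terms we use $S_2(2j)=S_2(j)$. Hence $2\zeta^{2^b}\in\mathcal D$ for all $b$, and the last assertion follows.
\end{proof}

Let $e$ be maximal with $(2^e-1)2^h\le\dim X_m$. By \eqref{eq:expand} and Lemma \ref{lem:D}, every invariant $f$ of degree $\dim X_m$ satisfies $2^ef\in\mathcal D$. So $\ti(n,m)\ge m-e$, and we obtain (compare \cite{KM2})
\begin{equation}\label{eq:dim}
2^{\,n-1-\ti(n,m)}\le\dim X_m+2^h\le N+nl+2^h.
\end{equation}

\subsection{A divisibility property of residues}\label{ss:res}

Here $1\le m\le n$. Let $O=\Zt[z_2,\dots,z_m]$. For a Laurent polynomial $F$ in $x_1,\dots,x_m$, define $D^{(a)}F$ by
\[
F(x_1+u,\dots,x_m+u)=\sum_{a\ge0}u^aD^{(a)}F.
\]
Since $a!\,D^{(a)}=(\sum\partial/\partial x_i)^a$, we have $\Res D^{(a)}F=0$ for $a>0$.

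\begin{lemma}\label{lem:res}
Let $o\in O$, let $p,i\ge0$, and let $w$ be a common divisor of $p$ and $q$. Then
\[
v_2\big(\Res(o\,t^{p+i}(x_1\cdots x_m)^{-2n})\big)\ge v_2(w)-v_2(i+1).
\]
\end{lemma}
\begin{proof}
Put $F=o\,t^p(x_1\cdots x_m)^{-2n}$. Translation by $u$ multiplies $F$ by the $w$-th power of a series in $u$ with coefficients in $\mathbb Z[x_1^{\pm1},\dots,x_m^{\pm1}]$. Differentiating in $u$, we see that $w$ divides $aD^{(a)}F$. For $\rho=2^{v_2(i+1)}$ we have
\[
0=\Res D^{(\rho)}(Ft^{i+\rho})=\binom{i+\rho}\rho\Res(Ft^i)+\sum_{a=1}^\rho\binom{i+\rho}{\rho-a}\Res(t^{i+a}D^{(a)}F).
\]
The first binomial coefficient is odd, and each term of the sum has valuation at least $v_2(w)-v_2(\rho)$.
\end{proof}

\section{Main results}

We first compute $\ti(n,m)$ for $h\ge h_0$ (Proposition \ref{prop:spin}). We then show that the term $\eps$ in Lemma \ref{lem:ineq}(2) cannot be lowered (Proposition \ref{prop:eps}). Parts (1) and (2) of Theorem \ref{thm:main} are deduced from these two results in three corollaries.

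The first lemma replaces a power of $\zeta$ by a power sum of the $y_I$.

\begin{lemma}\label{lem:newton}
Suppose that $2^h\ge2nl$. Let $a\ge1$ and $R=a2^h$. Then, in $\hat R$,
\[
2^{S_2(a)}\zeta^a\equiv2^{S_2(a)-h}\sum_Iy_I^R\pmod{2C}.
\]
In particular, $2^{S_2(a)-1}\zeta^a\in C$ if $R>N$.
\end{lemma}
\begin{proof}
Write $\zeta^a=\sum_j\sigma_jy^{R-j}$ and $s_j=\sum_Ix_I^j$. Both $\sigma_j$ and $s_j$ are polynomials of degree $j$ in $x_{m+1},\dots,x_n$. They vanish in $\hat R$ for $j\ge2nl$, so only the indexes $j<2^h$ matter. The identity
\[
\sum_Ie^{2x_I}=2^h\Big(\prod_{i>m}\frac{1+e^{2x_i}}2+\prod_{i>m}\frac{1-e^{2x_i}}2\Big)
\]
shows that the polynomial $s_j$ has valuation at least $h-S_2(j)$. Hence $v_2(s_j/j)\ge e_j$, where $e_j=h-1-S_2(j-1)$.

We prove by induction that
\begin{equation}\label{eq:sigma}
\sigma_j\equiv-as_j/j\pmod{2^{e_j+1}a}\qquad(0<j<2^h).
\end{equation}
Newton's identity reads $j\sigma_j=-a\sum_{i=1}^js_i\sigma_{j-i}$. For $0<i<j$, the induction hypothesis gives
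\[
v_2(s_i\sigma_{j-i}/j)\ge h-S_2(i)+e_{j-i}-v_2(j)=e_j+h-v_2(j)-v_2\tbinom{j-1}i.
\]
The number $j-1$ has at most $h$ binary digits, and its last $v_2(j)\le h-1$ digits are ones. When $i$ and $j-1-i$ are added, there is no carry out of these last places or out of the top place. By Kummer's theorem, $v_2\binom{j-1}i\le h-1-v_2(j)$. This proves \eqref{eq:sigma}.

For $0<j<2^h$ we have $S_2(R-j)=S_2(a)+v_2(a)+e_j$. So the elements $T_j=2^{S_2(a)}(as_j/j)y^{R-j}$ lie in $C$ by \eqref{eq:gamma}. By \eqref{eq:sigma}, the left side of the asserted congruence equals $2^{S_2(a)}y^R-\sum T_j$ modulo $2C$. The right side equals $2^{S_2(a)}y^R+\sum(-1)^j\binom{R-1}{j-1}T_j$, and these binomial coefficients are odd.

Finally, each $y_I$ is conjugate to $y$, so $y_I^R=0$ for $R>N$.
\end{proof}

Put $\lambda(n,h)=\lfloor\log_2(\binom n2+2^h)\rfloor$.

\begin{proposition}\label{prop:spin}
If $m\ge1$ and $2^h\ge2nl$, then $\ti(n,m)=n-1-\lambda(n,h)$.
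\end{proposition}
\begin{proof}
Let $e=\lambda(n,h)-h$, which is the largest integer with $(2^e-1)2^h\le N$. We must show that $\ti(n,m)=m-e$.

Let $f$ be an invariant of degree $\dim Y_m$. In \eqref{eq:expand} we have $a2^h\le2N<(2^{e+2}-2)2^h$, so $S_2(a)\le e+1$. If $S_2(a)=e+1$, then $a2^h>N$. Lemmas \ref{lem:D} and \ref{lem:newton} now give $2^ef\in C$. Hence $\ti(n,m)\ge m-e$.

For the opposite inequality we may assume that $e\ge1$. Put $a=2^e-1$ and $R=a2^h$. By Lemma \ref{lem:ineq}(1), we may decrease $n$ and $m$ simultaneously until $n$ is the least integer with $\binom n2\ge R$. The hypothesis $2^h\ge2nl$ is preserved. Now $r=N-R\le n-2<2^h$, and $2nl\le N$ gives $n>4l$.

For partitions $\mu$ and $\delta$, let $f^{\delta/\mu}$ be the number of standard tableaux of shape $\delta/\mu$, taken to be zero if $\mu\not\subset\delta$. By \eqref{eq:phi} and Pieri's rule,
\[
\phi(\gamma_jx^{\delta+\mu})=\pm f^{\delta/\mu}/j!\qquad(j+|\mu|=N).
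\]
All hook lengths of the staircase $\delta$ are odd, so $\phi(\gamma_Nx^\delta)$ is a unit by the hook formula. We have $\gamma_R\gamma_r=\binom Nr\gamma_N$, where $\binom Nr$ is odd and $\gamma_r\in C$. Hence $\phi(\gamma_Rx^\beta)$ is a unit for some monomial $x^\beta$.

This expression is alternating in $\beta$, so we may take $\beta=\delta+\mu$ with $|\mu|=r$. The staircase equals its transpose. Transposing $\mu$ if necessary, we may therefore assume that it has at most $(r+1)/2\le n-2l$ nonzero parts. Then $0,1,\dots,2l-1$ all occur among the entries of $\beta$. After permuting the variables, we get $x^\beta=f\pi$ with $f$ a monomial in $x_1,\dots,x_m$.

Let $\Theta=\prod_{i\le m}(1+\tanh x_i)$. Since $\prod_{i\le n}\cosh x_i=1$, we have
\[
2^{-h}\sum_Ie^{2y_I}=\Theta\Big(1+\prod_{i>m}\tanh x_i\Big),\qquad\sum_j\gamma_j=\Theta\prod_{i>m}(1+\tanh x_i).
\]
Both right sides differ from $\Theta$ by monomials in which some $x_i$ with $i>m$ has an odd exponent. The map $\phi$ kills the product of such a monomial with $f\pi$. Therefore
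\[
\phi_m\Big(f\cdot\frac{2^{R-h}}{R!}\sum_Iy_I^R\Big)=\phi(\gamma_Rx^\beta)
\]
is a unit. As $v_2(2^R/R!)=e$, Lemma \ref{lem:newton} shows that $\phi_m(2^e\zeta^af)$ is a unit. The class $\zeta^af$ comes from $\CH(BP)$, and its degree on $Y_m$ has valuation $m-e$.
\end{proof}

We turn to the invariants of the half-spin lattice. A bar denotes reduction to $\tilde S/2\tilde S=\F[t,z_2,\dots,z_n,y]$, and $\deg_t$ refers to these variables. By the definition of $S$,
\begin{equation}\label{eq:tdeg}
f\in\tilde S,\quad2^jf\in S\quad\Longrightarrow\quad\deg_t\bar f\le j.
\end{equation}
Let $c_j$ be the elementary symmetric polynomials in the $z_i$ with $i>m$. Let $p_j$ be those in the elements $x_i^2-t^2=z_i^2+2tz_i$ with $i>m$, so that $\bar p_j=c_j^2$. Put
\[
f_0=2y-c_1,\qquad f_1=\tfrac12(f_0^2+2tf_0-p_1)=2y^2-2yc_1+2ty-2tc_1+c_2,
\]
and let
\[
\mathcal R=O[2t,f_0,f_1,p_1,\dots,p_l]\subset S^W.
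\]

\begin{proposition}\label{prop:inv}
Let $e,K\ge1$ and $l\ge(e+1)(K+2)$. Then every homogeneous element of $S^W$ of degree less than $2^{K+1}$ lies in $\mathcal R+2^e\tilde S^W$.
\end{proposition}
\begin{proof}
Since $K+1\le h$, Lemma \ref{lem:D} applies to all invariants considered below.

\emph{Step 1.} We adapt the recursion of Benson and Wood \cite{BW}; see also \cite{DKM}. Put $j_0=0$ and $j_b=2^{b-1}-1$ for $b\ge1$. For $b\le K$ we construct homogeneous elements
\[
f_b=2y^{2^b}+\dots\in\tilde S\cap\mathbb Q[t,f_0,p_1,\dots,p_l]\qquad\text{with}\quad2^{j_b}f_b\in\mathcal R.
\]
Suppose that $f_b$ is given, with $1\le b<K$. By Lemma \ref{lem:D} and \eqref{eq:tdeg}, $\bar f_b$ is a polynomial in $t,c_1,\dots,c_l$ of degree at most $j_b$ in $t$. So $\bar f_b^{\,2}=\bar\Phi$ for a homogeneous $\Phi\in\mathbb Z[t,p_1,\dots,p_l]$ of degree at most $2j_b$ in $t$. Take $f_{b+1}=(f_b^2-\Phi)/2$.

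Let $\omega=x_{m+1}\cdots x_n$. If an invariant has degree $j<2^{K+1}$ in $y$, its leading coefficient lies in $O[t,p_1,\dots,p_l,\omega]$ and is divisible by $2^{S_2(j)}$. By induction on $j$, the invariant is a linear combination over this ring of square-free products of $f_0,\dots,f_K$.

Let $\mathcal M_{-1}=\bar O[t,c_1^2,\dots,c_l^2]$ and $\mathcal M_b=\mathcal M_{b-1}+\mathcal M_{b-1}\bar f_b$. As $\omega^2\in\mathcal M_{-1}$ modulo $2$, the reduction of such an invariant lies in $\mathcal M_K+\omega\mathcal M_K$.

\emph{Step 2.} Let $i>m$ and $\partial_i=\partial/\partial z_i=\partial/\partial x_i$. The substitutions $x_i\mapsto-x_i$ and $y\mapsto y+x_i$ have the same effect on $t$, $f_0$ and the $p_j$, hence on $f_b$. Compare the two results modulo $4$. Using Lemma \ref{lem:D}, we get
\[
x_i\partial_i\bar f_b=\sum_{a\le b}\overline{\tfrac12\partial_y^{(2^a)}f_b}\cdot x_i^{2^a},
\]
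where the coefficient of $x_i^{2^b}$ is $1$. Also $x_i\partial_i\omega=\omega$, and $\partial_i$ kills $\mathcal M_{-1}$. Thus, for $U,V\in\mathcal M_b$, there are polynomials $d_0,\dots,d_b$ independent of $i$ such that
\begin{equation}\label{eq:der}
x_i\partial_i(U+\omega V)=d+\sum_{a\le b}d_az_i^{2^a},\qquad\text{where}\quad d=\omega V+\sum_{a\le b}d_at^{2^a}.
\end{equation}
If $V=0$ and $U=U_0+U_1\bar f_b$ with $U_0,U_1\in\mathcal M_{b-1}$, then $d_b=U_1$.

We use the following fact twice. A polynomial in one variable over $\F[z_2,\dots,z_n,y]$ that has at most $l$ terms and vanishes at $z_{m+1},\dots,z_n$ is zero. This holds because generalized Vandermonde determinants are nonzero.

Suppose that $\deg_t(U+\omega V)\le j\le e-1$. The left side of \eqref{eq:der} has degree at most $j+1$ in $t$. Applying the fact to the coefficient of each higher power of $t$, we get
\begin{equation}\label{eq:dbound}
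\deg_td\le j+1,\qquad\deg_td_a\le j+1.
\end{equation}
So $\omega V=d+\sum d_at^{2^a}$ has at most $(j+2)(K+2)\le l$ terms as a polynomial in $t$. It vanishes at $t=z_i$ for every $i>m$. Hence $V=0$.

\emph{Step 3.} We claim that if $U\in\mathcal M_b$ and $\deg_tU\le j$, with $0\le j\le e-1$, then $U=\overline{r/2^j}$ for some $r\in\mathcal R\cap2^j\tilde S$. This is clear for $b=-1$. For $b\ge0$, write $U=U_0+U_1\bar f_b$ as above. By \eqref{eq:der},
\[
U_1t^{2^b}=d+\sum_{a<b}d_at^{2^a},
\]
and \eqref{eq:dbound} gives $\deg_tU_1\le j-j_b$. In particular $U_1=0$ if $j<j_b$. It follows that $\deg_tU_0\le j$. Since $2^{j_b}f_b\in\mathcal R$, the claim follows by induction on $b$.

Finally, let $f$ be as in the statement. Suppose that $f-2^jf'\in\mathcal R$ with $j<e$ and $f'\in\tilde S^W$ homogeneous of the same degree as $f$. Then $\deg_t\bar f'\le j$ by \eqref{eq:tdeg}. By the three steps, $2^jf'\in\mathcal R+2^{j+1}\tilde S^W$. Starting from $j=0$, we reach $j=e$.
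\end{proof}

\begin{proposition}\label{prop:eps}
Define $K$ by $2^{K-1}\le N<2^K$, and let $M=\max\{2,m+g-1\}$. If $\eps=\eps(m,g)>0$ and $n-M\ge(\eps+1)(K+2)$, then $\iota(m,g)=m+\eps$.
\end{proposition}
\begin{proof}
We have $\eps(M,1)=\eps(m,g)$. By Lemma \ref{lem:ineq}(2) and (3), it suffices to prove the lower bound when $(m,g)=(M,1)$. Let $f\in S^W$ represent a class of degree $\dim Y_m$ in $\CH(BP)$. We must show that $2^\eps$ divides $\phi_m(f)$.

Let $\mathcal B\subset\Zt[x_1,\dots,x_m]$ be the $O$-module spanned by the elements
\[
2^jt^{j'}\cdot(q/w)\,t^p,\qquad0\le j'\le2j,\quad p\ge0,\quad w\mid\gcd(p,q).
\]
It is a ring containing $2t$, $2t^2$ and $\Delta_m$. We claim that
\begin{equation}\label{eq:B}
\phi_m(\mathcal B)\subset2^\eps\Zt.
\end{equation}
The product $x_1\cdots x_m$ has degree $m$ as a polynomial in $t$ over $O$. By \eqref{eq:phim}, a value of $\phi_m$ on $\mathcal B$ is therefore a sum of terms
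\[
2^j(q/w)\Res\big(o\,t^{p+i}(x_1\cdots x_m)^{-2n}\big),\qquad o\in O,\quad 0\le i\le2j+m.
\]
Here $i+1\le2^j(m+1)$. By Lemma \ref{lem:res}, each term has valuation at least
\[
j+\log_2q-v_2(i+1)\ge\log_2q-\lfloor\log_2(m+1)\rfloor=\eps.
\]
This proves \eqref{eq:B}.

In $\hat R$ we have, with $z=z_2+\dots+z_m$,
\begin{gather*}
\sum_jp_ju^j=(1-ut^2)^n\prod_{i=2}^m\big(1+u(z_i^2+2tz_i)\big)^{-1},\\
f_0=nt+z,\qquad f_1=\tfrac12n(n+3)t^2+(n+2)tz+\sum_{2\le i\le j\le m}z_iz_j.
\end{gather*}
Since $v_2\binom nj\ge v_2(q)-v_2(2j)$, the elements $p_j$ and $f_0$ lie in the image of $\mathcal B$. So does $f_1$ if $4\mid n$.

As $\dim Y_m+1<2^{K+1}$, Proposition \ref{prop:inv} gives $f=r+2^\eps f'$ with $r\in\mathcal R$ and $f'\in\tilde S^W$ homogeneous. By Lemma \ref{lem:D}, $\phi_m(f')\in\Zt$. If $4\mid n$, then \eqref{eq:B} finishes the proof.

Now let $n\equiv2\pmod4$, so that $q=4$ and $\eps=1$. We eliminate $f_1$ by a Steenrod operation, following an idea used by Karpenko \cite{K4} for special Clifford groups. We have
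\[
\bar{\mathcal R}=\mathcal A+\mathcal Ac_2,\qquad\mathcal A=\bar O[c_1,c_2^2,\dots,c_l^2].
\]
Write $\bar f=r_0+r_1c_2$ with $r_0,r_1\in\mathcal A$. The first Steenrod operation \cite{Br} on $\CH(BP)/2$ is compatible with the derivation $\St^1$ of $\tilde S/2\tilde S$ that squares linear forms. Thus $\St^1\bar f$ is the reduction of an element of $S^W$ of degree $\dim Y_m+1$, and it lies in $\bar{\mathcal R}$ by Proposition \ref{prop:inv}.

The derivation $\St^1$ preserves $\mathcal A$, and $\St^1c_2=c_1c_2+c_3$. Hence $r_1c_3\in\bar{\mathcal R}$, which forces $r_1=0$. So $f\in O[f_0,p_1,\dots,p_l]+2\tilde S^W$, and \eqref{eq:B} applies as before.
\end{proof}

In the three corollaries below, $n\ge256$ is even. The integer $j=\lfloor(n-1)/16\rfloor\ge15$ satisfies $2^j\ge32(j+1)^2\ge2n(j+1)$. So $h_0\le(n-1)/16$, and the minimality of $h_0$ gives
\begin{equation}\label{eq:h0}
2^{h_0+1}<8nh_0\le N.
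\end{equation}
Proposition \ref{prop:spin} applies to every $h\ge h_0$.

\begin{corollary}\label{cor:small}
Suppose that $n$ is not a power of $2$ and $m\le n-2\log_2n$, or that $n=2^s$ and $m+g\le n-6s-2$. Then \eqref{eq:main} holds. If $n$ is not a power of $2$, then $\iota(m,g)\ge\ti(n,m)+\eps$ for all $(m,g)$.
\end{corollary}
\begin{proof}
In both cases $2^h>N$, so $\lambda(n,h)=h$ and $\ti(n,m)=m$. If $\eps=0$, we conclude by Lemma \ref{lem:ineq}(2). Otherwise we check the hypothesis of Proposition \ref{prop:eps}. With $L=\log_2n\ge8$, we have
\[
K\le2L,\qquad\eps\le L,\qquad M<q/2^{\eps-1}.
\]
If $\eps\ge4$, then $n-M>3n/4\ge(L+1)(2L+2)$. If $\eps\le3$ and $M\le2n/3$, then $n-M\ge n/3\ge4(2L+2)$. When $n$ is not a power of $2$, we have $q\le2n/3$, so no case is left. When $n=2^s$, we have $\eps\ge2$, and only $\eps=2$ is left. Then $K=2s-1$ and $n-M\ge6s+3=3(K+2)$.

The last assertion is Lemma \ref{lem:ineq}(2) if $\eps=0$. If $\eps>0$, then $m<q\le2n/3$, and the first assertion applies.
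\end{proof}

\begin{corollary}\label{cor:regular}
If $n$ is regular, then \eqref{eq:main} holds for all $(m,g)$. The number of non-regular even integers $n\le x$ is $O(\log^3x)$.
\end{corollary}
\begin{proof}
By Corollary \ref{cor:small}, we may assume that $m>n-2\log_2n$. Then $m\ge q$ and $\eps=0$. Lemma \ref{lem:ineq} gives
\begin{equation}\label{eq:sandwich}
\ti(n,m)\le\iota(m,g)\le q-1+\ti(n',m-q+1).
\end{equation}

Let $h\ge h_0$. By Proposition \ref{prop:spin}, the outer terms are $n-1-\lambda(n,h)$ and $n-1-\lambda(n',h)$. If they were different, the integer $2^{\lambda(n,h)}-2^h$ would violate (R1).

Let $h<h_0$. By monotonicity, the left side of \eqref{eq:sandwich} is at least $n-1-\lambda(n,h_0)$. If $n'\in(2^s,2^s+m_0]$ for some $s$, then $0\le\binom{n'}2-2^{2s-1}\le m_0n'\le n\log_2n$, contrary to (R2). So, by Theorem \ref{thm:T}, the right side is at most $n-1-\lambda(n',0)$. Finally, (R2) gives $\lambda(n',0)=\lambda(n,h)=\lambda(n,h_0)$. This proves \eqref{eq:main}.

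For the count, we may ignore the powers of $2$, so that $n'>n/3$. Let $n_R$ be the least integer with $\binom{n_R}2\ge R$, and fix one of the $O(\log x)$ possible values of $q$. If (R1) fails, then $n_R\le n<n_R+q$ for one of the $O(\log^2x)$ integers $R=2^a-2^b\le x^2$. Each $R$ allows at most one $n$, because $n\equiv q/2\pmod q$. If only (R2) fails, then $n$ or $n'$ lies within $O(\log x)$ of $n_R$, where $R$ is one of $O(\log x)$ powers of $2$. So each $q$ contributes $O(\log^2x)$ integers.
\end{proof}

\begin{corollary}\label{cor:compare}
We have $\iota(m,g)\le\ti(n,m)+\eps+3$ if $n$ is of the form $2^s$ or $3\cdot2^s$, and $\iota(m,g)\le\ti(n,m)+\eps+1$ otherwise.
\end{corollary}
\begin{proof}
Let $n\in(2^s,2^{s+1}]$, and put $\theta=\tau_2(\Spin(2n))$ and $\kappa=n-1-\ti(n,m)$. We always have $\iota(m,g)\le\tau_2(\HSpin(2n))$. The statement follows from Theorem \ref{thm:BD} if $\ti(n,m)=\theta$, and from Lemma \ref{lem:ineq}(2) if $\ti(n,m)\ge m-1$. So we may assume that $\kappa\ge n-\theta$ and $\kappa\ge h+2$.

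Proposition \ref{prop:spin} and monotonicity give $2^\kappa\le N+2^{\max(h,h_0)}$. If $2^\kappa>N$, then $\kappa\ge h_0+2$ by \eqref{eq:h0}, so the last term is at most $2^{\kappa-2}$. In every case,
\[
2^\kappa\le\tfrac43N<\tfrac23n^2.
\]
Hence $\kappa\le2s-1$ if $n\le9\cdot2^{s-3}$, $\kappa\le2s$ if $n\le3\cdot2^{s-1}$, and $\kappa\le2s+1$ always. Comparing with Theorem \ref{thm:T}, we find that $\ti(n,m)=\theta-1$ and
\[
n\notin(2^s+m_0,\ 9\cdot2^{s-3}]\cup[n_0,\ 3\cdot2^{s-1}].
\]
By Theorem \ref{thm:BD}, we then have $\iota(m,g)\le\theta=\ti(n,m)+1$, unless $n=2^{s+1}$ or $n=5\cdot2^{s-2}$.

If $n=2^{s+1}$, then $\eps\ge1$, and $\iota(m,g)\le\theta+3\le\ti(n,m)+\eps+3$.

If $n=5\cdot2^{s-2}$, then $s\ge8$, $\kappa=2s$ and $N<\frac{25}{32}2^{2s}$. For $h\le2s-3$, inequality \eqref{eq:dim} would give $\frac3{32}2^{2s}<n(2s-2)$, which is false. So $h=2s-2\ge h_0$. Now $n'=3\cdot2^{s-2}+1$ satisfies $\binom{n'}2\ge2^h$, so $\lambda(n',h)\ge\kappa-1$. We conclude by Lemma \ref{lem:ineq}(4) and Proposition \ref{prop:spin}.
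\end{proof}

\appendix
\section{A lower bound for $n=5\cdot2^v$}

\begin{lemma}\label{lem:vanish}
Let $o\in\Zt[z_2,\dots,z_n]$ and $0\le2j<q$. If $\phi(\gamma_pt^jo)$ is a unit, then $p\le N+q-\binom{q-2j}2$.
\end{lemma}
\begin{proof}
We work modulo $2$ and use Subsection \ref{ss:res} with $n$ variables. The series $\xi(x)=\sum_{b\ge0}x^{2^b}$ is additive, and $\xi+\xi^2=x$. Since $(1+e^{-2x})/2$ reduces to $1+\xi$, the series $x(1+\tanh x)$ reduces to $\xi$.

Let $\Xi=\prod_i\xi(x_i)$, with homogeneous components $\Xi_d$, and let
\[
\psi(f)=\Res\big(f\Delta_n(x_1\cdots x_n)^{-2n}\big).
\]
The value of $\psi$ on a monomial is $1$ if its exponents are a permutation of $1,3,\dots,2n-1$, and $0$ otherwise. By \eqref{eq:gamma} and \eqref{eq:phi}, the hypothesis says that $\psi(F)=1$ for $F=\Xi_{n+p}t^jo$.

Expand $F$ in powers of $t$ over $\F[z_2,\dots,z_n]$, a ring which contains $\Delta_n$. By Lemma \ref{lem:res}, only the exponents congruent to $-1$ modulo $q$ contribute to $\psi(F)$. By Lucas' theorem, the sum of these terms is $t^{q-1}D^{(q-1)}F$. The Leibniz rule now gives an integer $i\in[q-1-j,q-1]$ and a monomial $x^\alpha$ with
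\[
\psi(x^\alpha D^{(i)}\Xi)=1,\qquad|\alpha|=2N-p+i.
\]

Translation by $u$ turns $\Xi$ into $\prod_k(\eta+\xi(x_k))$, where $\eta=\xi(u)$. As $u=\eta+\eta^2$, the coefficient of $u^i$ in $\eta^b$ is the residue of $\eta^b(\eta+\eta^2)^{-i-1}d\eta$, namely $\binom{q-1-i}{i-b}$. It vanishes unless $b\ge2i-q+1\ge q-1-2j$. So the polynomial $\psi\big(x^\alpha\prod_k(\eta+\xi(x_k))\big)$ has degree $b\ge q-1-2j$ in $\eta$.

This polynomial is the determinant whose entry in row $k\in[1,n]$ and column $r\in[0,n-1]$ is the coefficient of $x^{2r+1-\alpha_k}$ in $\eta+\xi(x)$. In particular, the $\alpha_k$ are distinct. The entry $\eta$ occurs only where $\alpha_k=2r+1$. A row with $\alpha_k=2r$ has its only nonzero entry in column $r$. Hence there are at least $b$ values of $r$ such that $2r+1$ occurs in $\alpha$ and $2r$ does not.

After $\alpha$ is put in decreasing order, the partition $\alpha-\delta$ therefore has at least $b$ distinct nonzero parts. So $|\alpha|\ge N+\binom{b+1}2$, and the lemma follows.
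\end{proof}

\begin{proposition}\label{prop:sharp}
Let $n=5\cdot2^v$ and $m=n-2v-3$. For sufficiently large $v$, we have $\ti(n,m)=m-2$ and $\iota(m,1)=m-1$.
\end{proposition}
\begin{proof}
Here $m$ is odd, so $g=1$ is the only possibility, and $\eps=0$. We have $l=2v+3$, $2^h=q^2\ge2nl$ and $3q^2\le N<\frac{25}8q^2$. Proposition \ref{prop:spin} gives $\ti(n,m)=m-2$. In view of Corollary \ref{cor:compare}, it remains to show that $\phi_m(4f)$ is even for every $f\in S^W$ of degree $\dim Y_m$.

In the expansion \eqref{eq:expand} we have $a\le6$ and $F_a\in S\cap\mathcal D$. For $a\ne3$, Lemmas \ref{lem:D} and \ref{lem:newton} give $4\zeta^a\in2C$. So only the term $4\zeta^3F_3$ matters.

Delete from $4\zeta^3$ the terms of degree at most $3q^2-2nl$ in $y$, which vanish in $\hat R$, and multiply by $F_3$. We obtain an element
\[
\sum_pG_py^p\in S\cap\mathcal D,\qquad3q^2-2nl<p<4q^2.
\]
By \eqref{eq:tdeg}, the reduction of $G_p/2^{S_2(p)}$ has degree at most $S_2(p)\le l+1$ in $t$. The monomial $\pi$ has degree $l(l-1)$. Hence, modulo $2$, the number $\phi_m(4f)$ is a sum of terms $\phi(\gamma_pt^jo)$ with $o\in\Zt[z_2,\dots,z_n]$, $j\le l^2+1$ and $p>3q^2-2nl$.

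By Lemma \ref{lem:vanish}, an odd term requires $p\le\frac{21}8q^2+O(qv^2)$. This is impossible for large $v$.
\end{proof}

\end{document}
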